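\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand\E{{\mathbf{E}}}
\newcommand\Ent{{\mathbf{H}}}
\renewcommand\P{{\mathbf{P}}}
\newcommand\dR{\operatorname{dist}_R}
\newcommand\trans{\operatorname{dist}_{\operatorname{tr}}}
\newcommand\range{\operatorname{range}}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\begin{document}

\title{Greedy transport and the inverse sumset theorem for Shannon entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a finitely supported random variable in an abelian group, and let $X_1,X_2$ be independent copies of $X$. Tao's inverse sumset theorem states that if $\Ent(X_1+X_2)\leq \Ent(X)+O(1)$, then $X$ differs from a uniform variable on a coset progression of bounded rank by a displacement of bounded entropy. We give a short proof. The new ingredient is that a greedy coupling transports any random variable to any other at an entropy cost of at most $12k+15$, where $k$ is their Ruzsa distance. As in the original proof, the Green--Ruzsa theorem for sets supplies the progression. The resulting bounds are polynomial in the doubling constant, rather than triple exponential.
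\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to simplify the proof of Tao's classification \cite{tao} of random variables with small entropy doubling. We do so by comparing directly the two notions of distance that occur in that classification.

\subsection{Sets of small doubling}

Throughout, $G=(G,+)$ is an abelian group and logarithms are natural. We write $a\ll b$ or $a=O(b)$ if $|a|\leq Cb$ for an absolute constant $C$.

\begin{definition}[Coset progression]
A \emph{coset progression of rank $d$} is a set
$$Q=H+\{x+n_1r_1+\dots+n_dr_d: 0\leq n_i<N_i \text{ for } 1\leq i\leq d\},$$
where $H$ is a finite subgroup of $G$, $x,r_1,\dots,r_d\in G$, the $n_i$ are integers, and the $N_i$ are positive integers.
\end{definition}

Sorting the elements of $Q-Q$ by the signs of their coefficients covers $Q-Q$ by $2^d$ translates of $Q$, so that
\begin{equation}\label{qq}
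|Q-Q|\leq 2^d|Q|.
\end{equation}
Apart from the textbook facts listed in Appendix \ref{app}, the only result that our proof quotes is Freiman's theorem for sets, in the following form. It is also quoted in \cite{tao}, and some such input is unavoidable (Remark \ref{necessary}).

\begin{theorem}[Green--Ruzsa {\cite[Theorem 1.1]{gr}}]\label{grf}
Let $A\subset G$ be finite and non-empty, with $|A+A|\leq L|A|$. Then $A$ lies in a coset progression of rank $O(L^{O(1)})$ and cardinality at most $\exp(O(L^{O(1)}))|A|$.
\end{theorem}

\subsection{Entropy and two distances}

All our random variables take finitely many values, and a \emph{$G$-random variable} is one whose values lie in $G$. We write $p_X(x):=\P(X=x)$, $\range(X)$ for the support of $p_X$, and $\Ent(X):=\E\log\frac1{p_X(X)}$ for the Shannon entropy. The notation $X\equiv Y$ means $p_X=p_Y$, and $U_A$ is a uniform variable on a finite non-empty set $A$.

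\begin{definition}[Doubling and distances]
Let $X,Y$ be $G$-random variables. With $X',Y'$ independent copies of $X,Y$, the \emph{Ruzsa distance} is
$$\dR(X,Y):=\Ent(X'-Y')-\tfrac12\Ent(X)-\tfrac12\Ent(Y).$$
The \emph{doubling constant} is
$$\sigma[X]:=\exp(\dR(X,-X))=\exp(\Ent(X_1+X_2)-\Ent(X)),$$
where $X_1,X_2$ are independent copies of $X$. The \emph{transport distance} $\trans(X,Y)$ is the infimum of $\Ent(Y'-X')$ over all jointly distributed pairs $(X',Y')$ with $X'\equiv X$ and $Y'\equiv Y$.
\end{definition}

Both distances are symmetric, non-negative, and depend only on $p_X$ and $p_Y$. Equivalently, $\trans(X,Y)$ is the infimum of $\Ent(Z)$ over all $Z$, possibly dependent on $X$, with $X+Z\equiv Y$.

\subsection{Main results}

We shall prove the following form of \cite[Theorem 1.11]{tao}. (References to \cite{tao} use the arXiv numbering.)

\begin{theorem}[Inverse sumset theorem]\label{inverse}
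Let $X,Y$ be $G$-random variables, and let $K\geq1$.
\begin{itemize}
\item[(i)] One has $\sigma[X]=1$ exactly when $X$ is uniform on a coset of a finite subgroup.
\item[(ii)] If $\sigma[X]\leq K$, then some coset progression $Q$ of rank $O(K^{O(1)})$ satisfies $\trans(X,U_Q)\ll K^{O(1)}$.
\item[(iii)] If $\dR(X,Y)\leq\log K$, then $\trans(X,Y)\leq 12\log K+15$ and $\sigma[X]\leq K^2$.
\end{itemize}
\end{theorem}

In \cite{tao} the bounds on the rank and the transport distances are stated as $O_K(1)$, with constants described there as triple exponential, and (iii) has $K^4$ in place of $K^2$.\footnote{The hypothesis of (iii) is printed in \cite{tao} as $\dR(X,Y)\leq K$, but the proof there uses $\log K$, as it must for the doubling bound: if $X$ is uniform on a Sidon set of size $n$, then $\dR(X,X)\leq\log n$ while $\sigma[X]\geq n/2$. The transport assertion follows from Theorem \ref{transport} on either reading.}

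The heart of the matter is the following inequality, whose proof uses no structure theory.

\begin{theorem}[Transport inequality]\label{transport}
For all $G$-random variables $X,Y$,
$$\trans(X,Y)\leq 12\dR(X,Y)+15.$$
\end{theorem}

Linear growth is the best one can ask for, since $\trans(X,0)=\Ent(X)=2\dR(X,0)$.

\subsection{Earlier work}

The proof of (ii) in \cite{tao} has two parts. One finds a progression that is close to $X$ in Ruzsa distance \cite[Proposition 5.2]{tao}, using the Balog--Szemer\'edi--Gowers lemma and Theorem \ref{grf}. Green, Manners and Tao \cite[Proposition 1.2]{gmt} later found a much more efficient way to extract the required set of small doubling. Our Proposition \ref{extract} is a special case of their argument, which we prove in full and for which we claim no novelty.

The other part upgrades Ruzsa distance to transport distance. In \cite[Section 4 and Proposition 5.1]{tao} this takes an $\ell^2$ flattening lemma, a decomposition by density, a bootstrap to the exactly uniform distribution on a finite group, a transfer to progressions, and an approximate quotient of $G$ by a progression. Part (iii) is then deduced by way of a progression. This upgrade is not treated in \cite{gmt}, and we know of no other proof of it; the recent applications \cite{ggk,liu} quote Tao's theorem. Theorem \ref{transport} replaces all of these steps by one greedy construction, and makes (iii) independent of Freiman's theorem.

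Greedy constructions of a similar kind are used for rejection sampling by Harsha, Jain, McAllester and Radhakrishnan \cite{hjmr}, and for couplings of small joint entropy by Kocaoglu, Dimakis, Vishwanath and Hassibi \cite{kdvh}. Grouping outcomes by the order of magnitude of their probability, at a small cost in entropy, is also a standard device; see for instance \cite{li}. What appears to be new is the analysis of a greedy coupling by means of the Ruzsa triangle inequality.

We prove two known sumset inequalities in Section \ref{sumset-sec}, Theorem \ref{transport} in Section \ref{transport-sec}, and Theorem \ref{inverse} in Section \ref{inverse-sec}.

\section{Two sumset estimates}\label{sumset-sec}

The first estimate is the entropy triangle inequality of \cite{ruzsa,tao}. It matters for us that two of the variables may be dependent, as observed in \cite[Lemma 1.1]{gmt}.

\begin{lemma}[Triangle inequality]\label{triangle}
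If the $G$-random variable $Y$ is independent of the pair $(V,W)$ of $G$-random variables, then
$$\Ent(V-W)\leq\Ent(V-Y)+\Ent(Y-W)-\Ent(Y).$$
In particular, $\dR$ obeys the triangle inequality.
\end{lemma}

\begin{proof}
The pair $T:=(V-Y,Y-W)$ determines $V-W$, so
\begin{align*}
\Ent(V-Y)+\Ent(Y-W)\geq\Ent(T)&=\Ent(V-W)+\Ent(T|V-W)\\
&\geq\Ent(V-W)+\Ent(T|V,W).
\end{align*}
The last term equals $\Ent(Y)$. For the final claim, take $V,W$ independent.
\end{proof}

Applying the lemma a second time, to $\Ent(Y-W)$, we find that
\begin{equation}\label{three}
\Ent(V-W)\leq\Ent(V-Y)+\Ent(Y-X)+\Ent(X-W)-\Ent(X)-\Ent(Y)
\end{equation}
whenever $X$, $Y$ and $(V,W)$ are independent. In particular, \emph{every} pair $(V,W)$ with $V\equiv X$ and $W\equiv Y$ satisfies
\begin{equation}\label{any}
\Ent(V-W)-\tfrac12\Ent(V)-\tfrac12\Ent(W)\leq3\dR(X,Y).
\end{equation}

The second estimate is a case of an inequality of Kaimanovich and Vershik \cite{kv}.

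\begin{lemma}[Distance controls doubling]\label{doubling}
For all $G$-random variables $X,Y$ one has $\log\sigma[X]\leq2\dR(X,Y)$.
\end{lemma}

\begin{proof}
Take $X_1,X_2,Y$ independent, with $X_1\equiv X_2\equiv X$, and put $S:=X_1+X_2-Y$. Then $\Ent(X_1|S)\geq\Ent(X_1|S,X_2)=\Ent(X_1|X_1-Y)$. By the chain rule this says
$$\Ent(X)+\Ent(X_2-Y)-\Ent(S)\geq\Ent(X)+\Ent(Y)-\Ent(X_1-Y).$$
Hence $\Ent(X_1+X_2)\leq\Ent(S)\leq2\Ent(X_1-Y)-\Ent(Y)=\Ent(X)+2\dR(X,Y)$.
\end{proof}

\section{Greedy transport}\label{transport-sec}

We now prove Theorem \ref{transport}. The plan is to move, at each step, as much mass as a single translation can move. If much of the mass were moved in very small steps, then the corresponding portions of $X$ and $Y$ would be far apart in Ruzsa distance, and \eqref{any} rules this out.

For finitely supported $p,q:G\to[0,\infty)$, define the \emph{overlap}
$$\omega(p,q):=\max_{t\in G}\sum_{x\in G}\min(p(x),q(x+t)).$$
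It is non-decreasing in $p$ and $q$, is positive when both are non-zero, and obeys $\omega(cp,cq)=c\,\omega(p,q)$ for $c>0$. We bound it from below by the argument used in statistics for the Bretagnolle--Huber inequality (see \cite[Section 2.4]{tsybakov}).

\begin{lemma}[Overlap lemma]\label{overlap}
For all $G$-random variables $X,Y$,
$$\omega(p_X,p_Y)\geq\tfrac12\exp(-2\dR(X,Y)).$$
\end{lemma}

\begin{proof}
Take $X,Y$ independent, and write $p,q,r$ for the distributions of $X,Y,Y-X$. By Jensen's inequality,
$$e^{-\dR(X,Y)}=\exp\E\log\frac{r(Y-X)}{\sqrt{p(X)q(Y)}}\leq\sum_t r(t)\sum_x\sqrt{p(x)q(x+t)}.$$
So for some $t$ the inner sum is at least $e^{-\dR(X,Y)}$. By Cauchy--Schwarz, its square is at most
$$\sum_x\min(p(x),q(x+t))\cdot\sum_x\max(p(x),q(x+t))\leq2\omega(p,q).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{transport}]
Write $k:=\dR(X,Y)$.

\emph{The coupling.} Start with $p_1:=p_X$ and $q_1:=p_Y$. Given non-negative $p_n,q_n$ of the same positive total mass, choose a shift $t_n$ attaining $w_n:=\omega(p_n,q_n)>0$, and set
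\begin{gather*}
\mu_n(x):=\min(p_n(x),q_n(x+t_n)),\\
p_{n+1}(x):=p_n(x)-\mu_n(x),\qquad q_{n+1}(y):=q_n(y)-\mu_n(y-t_n).
\end{gather*}
Both functions stay non-negative and lose mass $w_n$. From now on $\min(p_l(x),q_l(x+t_n))=0$ for all $x$ and all $l>n$, so $t_n$ is never chosen again. All the shifts lie in the finite set $\range(Y)-\range(X)$, so after finitely many steps no mass is left. Thus
\begin{equation}\label{tails}
p_n(x)=\sum_{l\geq n}\mu_l(x),\qquad q_n(y)=\sum_{l\geq n}\mu_l(y-t_l).
\end{equation}
By the case $n=1$, we may realise $X$ and $Y$ on a common probability space, together with a random index $N$, so that
$$\P(X=x,N=n)=\mu_n(x),\qquad Y=X+t_N.$$
Here $\P(N=n)=w_n$. Introducing the non-negative integer $J:=\lfloor\log(1/w_N)\rfloor$, we obtain
\begin{equation}\label{cost}
\trans(X,Y)\leq\Ent(t_N)\leq\Ent(N)=\E\log(1/w_N)\leq\E J+1.
\end{equation}

\emph{The cost.} For $j\in\range(J)$, let $m_j:=\P(J=j)$, and let $X_j,Y_j$ be $X,Y$ conditioned on $J=j$. Let $n$ be the first index with $\lfloor\log(1/w_n)\rfloor=j$. Since $J=j$ forces $N\geq n$, \eqref{tails} gives $m_jp_{X_j}\leq p_n$ and $m_jp_{Y_j}\leq q_n$ pointwise. By Lemma \ref{overlap},
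$$\tfrac12m_je^{-2\dR(X_j,Y_j)}\leq m_j\,\omega(p_{X_j},p_{Y_j})\leq\omega(p_n,q_n)=w_n\leq e^{-j}.$$
Taking logarithms and averaging with weights $m_j$ yields
\begin{equation}\label{average}
\E J\leq2\sum_jm_j\dR(X_j,Y_j)+\Ent(J)+\log2.
\end{equation}
To estimate the sum, let $V,W$ be independent copies of $X_j,Y_j$ conditionally on each event $J=j$. Then $V\equiv X$ and $W\equiv Y$, so \eqref{conditioning} and \eqref{any} give
\begin{align*}
\sum_jm_j\dR(X_j,Y_j)&=\Ent(V-W|J)-\tfrac12\Ent(V|J)-\tfrac12\Ent(W|J)\\
&\leq\Ent(V-W)-\tfrac12\Ent(V)-\tfrac12\Ent(W)+\Ent(J)\\
&\leq3k+\Ent(J).
\end{align*}
Thus \eqref{average} becomes $\E J\leq6k+3\Ent(J)+\log2$. Finally, Gibbs' inequality \eqref{gibbs} with the geometric distribution $\frac17(\frac67)^j$, $j\geq0$, gives $\Ent(J)\leq\log7+\frac16\E J$. Hence
$$\E J\leq12k+2\log686\leq12k+14,$$
and \eqref{cost} completes the proof.
\end{proof}

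\begin{remark}
The uniformisation results of \cite[Section 4]{tao} are now special cases. If $X$ takes values in a coset progression $Q$ of rank $d$ and $\Ent(X)\geq\log|Q|-\log K$, then \eqref{qq} gives $\dR(X,U_Q)\leq\frac12\log K+d\log2$. Therefore $\trans(X,U_Q)\leq6\log K+9d+15$, with no properness assumption on $Q$.
\end{remark}

\section{Proof of the inverse theorem}\label{inverse-sec}

Part (iii) of Theorem \ref{inverse} is the combination of Theorem \ref{transport} and Lemma \ref{doubling}.

For (i) we argue as in \cite{tao}. Let $X_1,X_2$ be independent copies of $X$. If $X$ is uniform on a coset of a finite subgroup, then $X_1+X_2$ is uniform on a coset of the same subgroup, so $\sigma[X]=1$. Conversely, if $\sigma[X]=1$, then $\Ent(X_1+X_2)=\Ent(X_1+X_2|X_2)$, so $X_1+X_2$ is independent of $X_2$. The subgroup $H:=\{t:X+t\equiv X\}$ therefore contains $\range(X)-\range(X)$. Thus $p_X$ is supported on one coset of $H$ and is constant there, which also forces $H$ to be finite.

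For (ii) we first pass from $X$ to a set, following \cite{gmt}.

\begin{proposition}[A nearby set of small doubling]\label{extract}
If $\sigma[X]\leq K$, then there is a finite non-empty set $A\subset G$ with
$$|A+A|\leq4K^7|A|\qquad\text{and}\qquad\dR(-X,U_A)\leq\log(2K^3).$$
\end{proposition}

\begin{proof}
Write $h:=\Ent(X)$ and $k:=\log K$. Let $X_1,X_2$ be independent copies of $X$, and let $r$ be the distribution of their sum. For $x\in\range(X)$ set
$$f(x):=\E\log\frac1{r(x+X)}-h.$$
If $W$ takes values in $\range(X)$ and is independent of $X$, then \eqref{gibbs} gives
$$\Ent(W+X)\leq h+\E f(W),$$
with equality when $W\equiv X$. Thus $\E f(X)\leq k$, and taking $W$ constant shows that $f\geq0$. By Markov's inequality, the set $A:=\{x\in\range(X):f(x)\leq2k\}$ has $\P(X\in A)\geq\frac12$. Moreover,
\begin{equation}\label{good}
\Ent(W+X)\leq h+2k\quad\text{for every $A$-valued $W$ independent of $X$.}
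\end{equation}

Next we show that $A$ is large. If $I$ is the indicator of $X_1\in A$, then \eqref{conditioning} gives
$$\Ent(X_1+X_2|I)-\Ent(X_1|I)\leq(h+k)-(h-\log2)=k+\log2.$$
The left side is a weighted average of the differences $\Ent(X_1+X_2|I=i)-\Ent(X_1|I=i)$. By \eqref{lower} these are non-negative, and the one with $i=1$ is at least $h-\log|A|$. Its weight is at least $\frac12$, so
\begin{equation}\label{large}
h-\log|A|\leq2k+2\log2.
\end{equation}
Using \eqref{good} with $W=U_A$, we conclude that
$$\dR(-X,U_A)\leq2k+\tfrac12(h-\log|A|)\leq3k+\log2.$$

Finally, fix one representation of each element of $A+A$ as a sum of two elements of $A$, and let $(V,W)$ be one of these representations chosen uniformly at random, independently of $X_1,X_2$. Apply \eqref{three} with $(V,-W,X_1,-X_2)$ in place of $(V,W,X,Y)$, and then \eqref{good}:
\begin{align*}
\log|A+A|=\Ent(V+W)&\leq\Ent(V+X_2)+\Ent(X_1+X_2)+\Ent(X_1+W)-2h\\
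&\leq h+5k.
\end{align*}
Together with \eqref{large}, this gives $|A+A|\leq4K^7|A|$.
\end{proof}

Now suppose that $\sigma[X]\leq K$, and let $A$ be as in Proposition \ref{extract}. By Theorem \ref{grf}, $A$ lies in a coset progression $Q$ of rank $d\ll K^{O(1)}$ with $\log(|Q|/|A|)\ll K^{O(1)}$. Since $U_A-U_Q$ takes values in $Q-Q$, \eqref{qq} gives
$$\dR(U_A,U_Q)\leq\log|Q-Q|-\log|A|\leq d\log2+\log(|Q|/|A|)\ll K^{O(1)}.$$
By Lemma \ref{triangle},
$$\dR(X,U_Q)\leq\dR(X,-X)+\dR(-X,U_A)+\dR(U_A,U_Q)\ll K^{O(1)}.$$
Theorem \ref{transport} turns this into $\trans(X,U_Q)\ll K^{O(1)}$. This proves (ii), and with it Theorem \ref{inverse}. \qed

\begin{remark}[Better bounds]
Stronger theorems about sets can be substituted for Theorem \ref{grf}. For example, Sanders \cite[Theorem 1.1]{sanders} showed that if $|A+A|\leq L|A|$, then $2A-2A$ contains a proper coset progression $Q$ of rank $O(\log^6 2L)$ with $|Q|\geq\exp(-O(\log^7 2L))|A|$. The Pl\"unnecke--Ruzsa inequality gives $|A-Q|\leq|3A-2A|\leq L^5|A|$, so $\dR(U_A,U_Q)\ll\log^7 2L$. Thus (ii) holds with $Q$ proper, of rank $O(\log^6 2K)$, and with $\trans(X,U_Q)\ll\log^7 2K$.
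\end{remark}

\begin{remark}[The role of Theorem \ref{grf}]\label{necessary}
Any proof of (ii) must either quote or reprove the qualitative form of Theorem \ref{grf}. Indeed, if $|A+A|\leq K|A|$, then $\sigma[U_A]\leq K$, so (ii) gives $U_A+Z\equiv U_Q$ with $Q$ of rank $O_K(1)$ and $\Ent(Z)\leq C=O_K(1)$. Then $|Q|\leq e^C|A|$, and some value $z$ has $\P(Z=z)\geq e^{-C}$, so that $B:=A\cap(Q-z)$ has at least $e^{-C}|A|$ elements. Since $|A+B|\leq Ke^C|B|$, Ruzsa's covering lemma puts $A$ inside $O_K(1)$ translates of $Q-Q$. These lie in a coset progression of rank $O_K(1)$ and size $O_K(|A|)$.
\end{remark}

\appendix

\section{Standard facts about entropy}\label{app}

The following facts may be found in \cite[Chapter 2]{ct}. The conditional entropy is
$$\Ent(X|Y):=\sum_yp_Y(y)\Ent(X|Y=y),$$
and it obeys the chain rule $\Ent(X,Y)=\Ent(Y)+\Ent(X|Y)$. Applying a function to $X$ cannot increase $\Ent(X)$, and applying a function to $Y$ cannot decrease $\Ent(X|Y)$. One has
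\begin{equation}\label{conditioning}
\Ent(X)-\Ent(Y)\leq\Ent(X|Y)\leq\Ent(X),
\end{equation}
with equality on the right exactly when $X,Y$ are independent. In particular $\Ent(X,Y)\leq\Ent(X)+\Ent(Y)$. For independent $G$-random variables, conditioning on either one gives
\begin{equation}\label{lower}
\Ent(X\pm Y)\geq\max(\Ent(X),\Ent(Y)).
\end{equation}
Lastly, Gibbs' inequality states that
\begin{equation}\label{gibbs}
\Ent(X)\leq\E\log\frac1{r(X)}
\end{equation}
for any probability distribution $r$ on a countable set that is positive on $\range(X)$. Taking $r$ uniform gives $\Ent(X)\leq\log|\range(X)|$.

\end{document}
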